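\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\mn}{\mathfrak n}
\newcommand{\mz}{\mathfrak z}
\newcommand{\mv}{\mathfrak v}
\newcommand{\mw}{\mathfrak w}
\newcommand{\mc}{\mathfrak c}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mh}{\mathfrak h}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{{\rm d}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\od}{{\rm odd}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CK}{\mathcal{CK}}
\newcommand{\K}{\mathcal K}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lm}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}

\begin{document}

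\title[Conformal Killing forms without invariance]{Conformal Killing forms on $2$-step nilpotent Lie groups without the invariance assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all conformal Killing $k$-forms, left-invariant or not, on open subsets of an $n$-dimensional simply connected $2$-step nilpotent Riemannian Lie group, for $2\le k\le n-2$, whenever $k\le3$ or the center has dimension at most $2$. Up to Killing forms of the Euclidean factor, these forms are left-invariant, except on the product of a line with a Sasakian Heisenberg group. The left-invariant solutions include a family with $2$-dimensional center which is missing from the known classification of $3$-forms, and which exists in all odd degrees. We also show that on every group of this kind, Killing forms of any degree $k\ge2$ are left-invariant up to Killing forms of the Euclidean factor.
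\end{abstract}

\maketitle

\section{Introduction}

Conformal Killing forms generalize conformal vector fields to higher degrees. They go back to Yano, Tachibana and Kashiwada, and their general theory was developed by Semmelmann \cite{uwe}. The coclosed ones are called Killing forms, and the others are called strict. Classification results usually rely on compactness, as for Riemannian products \cite{ms} and symmetric spaces \cite{ms2}, or on an invariance assumption which makes the equation algebraic.

The second approach has been used extensively on $2$-step nilpotent Lie groups. Left-invariant solutions of degree $2$ were studied in \cite{BDS}, \cite{ABD} and \cite{AD}. Del Barco and Moroianu classified left-invariant Killing forms in degrees $2$ and $3$ \cite{va}, and in all degrees when the center has dimension at most $2$ \cite{va2}. The work closest to ours is their paper \cite{va3} on left-invariant conformal Killing $2$- and $3$-forms. It states that strict $2$-forms occur only on the Heisenberg algebras $\mh_{2q+1}$, and strict $3$-forms only on $\R\oplus\mh_{2q+1}$ and on the free $2$-step nilpotent algebra $\mn_{3,2}$ with one homothety class of metrics. We refer to \cite{HO2} for a survey. Without the invariance assumption, conformal Killing $2$-forms on $4$-dimensional Lie groups were studied by Andrada, Barberis and Moroianu \cite{ABM}.

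In this paper we drop left-invariance, and we allow the forms to be defined only locally. Theorem~\ref{teo:main} applies to conformal Killing $k$-forms with $2\le k\le n-2$, when $k\le 3$ or the center has dimension at most $2$. It says that such a form is the sum of a left-invariant one and a Killing form of the Euclidean de Rham factor, with a single family of exceptions. The exceptional groups are, up to homothety, the products of $\R$ with a Sasakian Heisenberg group. They carry exactly two additional solutions in each even degree. In Theorem~\ref{teo:killing} we obtain the analogous statement for Killing forms, with no exceptions, for all $k\ge2$ and all centers.

We also have to complete the list of left-invariant solutions. Suppose that the center has an orthonormal basis $z_1,z_2$ whose associated skew-symmetric endomorphisms satisfy
\[
j(z_1)\,j(z_2)=c\,\Id,\qquad c\neq0 .
\]
Then the forms $z_a\wedge(\dd z_a)^j$ are conformal Killing. This gives strict $3$-forms on Lie algebras of every even dimension $n\ge6$ which do not appear in \cite[Theorem 5.6]{va3}; the gap is located in Remark~\ref{rem:gap}. In Theorem~\ref{teo:center2} we find all left-invariant solutions of degree $3\le k\le n-3$ when the center equals the commutator and has dimension $2$. The corrected list of groups with strict $2$- or $3$-forms, invariant or not, is Theorem~\ref{teo:strict}.

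The method is as follows. The group acts on the finite-dimensional space of solutions, so by the theorems of Lie and Engel it suffices to study solutions whose coefficients are exponential or affine functions. The use of this action is familiar from \cite{ABM}. We exclude such solutions by means of quadratic identities between their components, taken with respect to a bigrading like the one in \cite{va,va3}. Our results do not classify conformal Killing forms of degree $4\le k\le n-4$ when the center has dimension at least $3$.

\section{Preliminaries: $2$-step nilpotent Lie groups and exterior algebra}

Let $N$ be a simply connected $2$-step nilpotent Lie group of dimension $n$, with Lie algebra $\mn$, center $\mz\subset\mn$ and left-invariant metric $g=\la\cdot,\cdot\ra$. We identify vectors with $1$-forms, and $\Lambda^k\mn$ with the left-invariant $k$-forms. On complexified spaces $\la\cdot,\cdot\ra$ is complex bilinear and $|\cdot|$ is the Hermitian norm. We set
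\[
\mc:=[\mn,\mn],\qquad \mv:=\mz^\perp,\qquad \ma:=\mz\cap\mc^\perp,\qquad \mw:=\mc^\perp=\mv\oplus\ma .
\]
The ideal $\ma$ corresponds to the Euclidean factor. Let $z_1,\dots,z_m$ and $e_1,\dots,e_r$ be orthonormal bases of $\mc$ and $\mw$. Note that $r\ge3$ if $n\ge4$. The projection $\mn\to\mw$ integrates to a homomorphism $\pi:N\to\mw$, through which every homomorphism from $N$ to a vector space factors.

For $z\in\mc$ define $J_z=j(z)\in\mathfrak{so}(\mw)$ by $\la J_zx,y\ra=\la z,[x,y]\ra$, and put $J_a:=J_{z_a}$. The $J_a$ are linearly independent and their common kernel is $\ma$. An endomorphism $M$ of $\mw$ acts on forms by the derivation $M_*=\sum_i Me_i\wedge e_i\ip$. For skew-symmetric $J$ we write $\omega_J:=\frac12\sum_i e_i\wedge Je_i$, and $\omega_a:=\omega_{J_a}=-\dd z_a$. For skew-symmetric $J,J'$ one has
\begin{equation}\label{omega}
x\ip\omega_J=Jx,\qquad \sum_i Je_i\wedge J'e_i=\omega_{[J,J']}=J_*\omega_{J'} .
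\end{equation}
By Koszul's formula, the Levi-Civita connection acts on left-invariant forms by
\[
\nabla_z=-\tfrac12(J_z)_*\quad(z\in\mc),\qquad \nabla_x=\tfrac12\theta_x\quad(x\in\mw),
\]
where
\[
\theta_x:=U_x-U_x^*,\qquad U_x=\sum_a z_a\wedge (J_ax)\ip\,,\qquad U_x^*=\sum_aJ_ax\wedge z_a\ip\, .
\]

For a complex null vector $x$ we put $P_x\varphi:=x\wedge(x\ip\varphi)$. This operator annihilates every form of the type $x\ip F+x\wedge G$. For null $x\in\mw_\C$ it commutes with $\theta_x$, since $\theta_xx=0$.

\begin{lm}\label{lm:null}
Let $V$ be a Euclidean space and $\varphi\in\Lambda^pV_\C$. In {\rm(a)} and {\rm(b)} assume that $\dim V\ge3$ and $0<p<\dim V$.
\begin{enumerate}
\item[(a)] If $P_x\varphi=0$ for all null $x$, then $\varphi=0$.
\item[(b)] If $f:V_\C\to\Lambda^pV_\C$ is linear and $P_xf(x)=0$ for all null $x$, then $f(x)=x\ip F+x\wedge G$ for some forms $F,G$.
\item[(c)] Let $V_\C=V_+\oplus V_-$ with $V_\pm$ isotropic, and assign the weight $a-b$ to $\Lambda^aV_+\otimes\Lambda^bV_-$. If $\varphi$ has positive weight and $P_x\varphi=0$ for all $x\in V_-$, then $\varphi=0$. If $P_x\varphi=0$ for all $x\in V_+\cup V_-$, then $\varphi$ is a multiple of a power of the symplectic form defined by the splitting.
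\end{enumerate}
\end{lm}

\begin{proof}
The operator $P_x$ is the derivation induced by $x\otimes x$. These endomorphisms generate $\mathfrak{sl}(V_\C)$, which proves (a). The maps $f$ in (b) form an ${\rm O}(V)$-submodule of $V_\C\otimes\Lambda^pV_\C$. It contains the summands $\Lambda^{p\pm1}V_\C$, and it is proper by (a). Since the remaining summand is irreducible, (b) follows.

In (c), take dual bases $x_i^\pm$ of $V_\pm$. The operators $\sum_iP_{x_i^+}$, $\sum_iP_{x_i^-}$ and the weight operator form an $\mathfrak{sl}_2$-triple, and the lowering operator is injective on positive weights. Finally, the $x\otimes x$ with $x\in V_+\cup V_-$ generate the symplectic Lie algebra, whose invariant forms are spanned by the powers of the symplectic form.
\end{proof}

\section{Conformal Killing forms and their quadratic identities}

A $k$-form $\alpha$ is \emph{conformal Killing} if there are forms $A,B$ such that
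\[
\nabla_Y\alpha=Y\ip A+Y\wedge B\qquad\text{for all tangent vectors }Y .
\]
We write $\ell:=n-k$ throughout. Necessarily $A=\dd\alpha/(k+1)$ and $B=-\dd^*\alpha/(\ell+1)$, so $\alpha$ is Killing exactly when $B=0$. The Hodge dual of a conformal Killing form is conformal Killing.

Conformal Killing forms correspond to parallel sections of a natural connection on a bundle of finite rank \cite{uwe,GS}. Since $N$ is real analytic and simply connected, every solution on a connected open set $\mathcal U\subset N$ extends uniquely to $N$. We denote the spaces of conformal Killing and Killing $k$-forms on $\mathcal U$ by $\CK^k(\mathcal U)$ and $\K^k(\mathcal U)$, and their left-invariant parts by $\CK^k(\mn,g)$ and $\K^k(\mn,g)$.

The following known facts are not affected by Remark~\ref{rem:gap}. A metric on $\mn_{3,2}=\R^3\oplus\Lambda^2\R^3$ is called \emph{standard} if, up to automorphisms, it is a multiple of the canonical one. These are the metrics $g_\lambda$ of \cite{va3}.

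\begin{pro}\label{pro:known}
\begin{enumerate}
\item[(a)] {\rm\cite[Theorem 4.1]{va3}} If $\dim\mz\ge2$, then $\CK^2(\mn,g)=\K^2(\mn,g)$.
\item[(b)] {\rm\cite[Propositions 3.2, 5.4, 5.5]{va3}} If $\dim\mz\ge3$, then $\CK^3(\mn,g)=\K^3(\mn,g)$, unless $\mn=\mn_{3,2}$ with a standard metric. In that case $\CK^3(\mn,g)$ has a basis formed by a Killing form of even $\mv$-degree and its Hodge dual, which is strict and of odd $\mv$-degree.
\item[(c)] {\rm\cite[Sections 4, 5]{va}} For $k=2,3$, the space $\K^k(\mn,g)$ is spanned by $\Lambda^k\ma$ and at most one form on each non-flat irreducible de Rham factor. The latter forms have even $\mv$-degree. For $k=2$ they exist only on factors which are complex Lie algebras.
\end{enumerate}
\end{pro}

In a left-invariant frame, a $k$-form is a function $N\to\Lambda^k\mn$. Suppose that this function factors through $\pi$, and has value $\alpha$ and differential $x\mapsto X_x$ at $0\in\mw$. The conformal Killing equation at the identity is then
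\begin{align}
-\tfrac12(J_z)_*\alpha&=z\ip A+z\wedge B,&& z\in\mc,\label{Z}\\
X_x+\tfrac12\theta_x\alpha&=x\ip A+x\wedge B,&& x\in\mw.\label{V}
\end{align}

\begin{defi}
A \emph{formal solution} is a pair $(\alpha,X)$, with $\alpha\in\Lambda^k\mn_\C$ and $X\in\mw\otimes\Lambda^k\mn_\C$, which satisfies \eqref{Z} and \eqref{V} for some $A$ and $B$.
\end{defi}

Let $\varphi_p$ denote the component of a form $\varphi$ in $\Lambda^p\mw\otimes\Lambda\mc$, and let $\varphi^\ev$, $\varphi^\od$ be the sums over even and odd $p$. If $(\alpha,X)$ is a formal solution, then so are $(\alpha^\ev,X^\od)$ and $(\alpha^\od,X^\ev)$.

To a formal solution and a vector $x\in\mw_\C$ we attach the numbers
\begin{gather*}
\nu_p:=\la X_x,\alpha_p\ra,\qquad D_p:=\sum_i\la e_i\wedge X_{e_i},x\wedge\alpha_p\ra,\qquad E_p:=\sum_i\la e_i\ip X_{e_i},x\ip\alpha_p\ra,\\
a_p:=\la x\ip A,\alpha_p\ra,\qquad b_p:=\la x\wedge B,\alpha_p\ra .
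\end{gather*}
They vanish when $\alpha_p=0$. Moreover $D_0=\nu_0$ and $E_0=b_0=0$.

\begin{lm}\label{lm:id}
For every $p$, with $s:=k-p$ and $t:=m-s$, one has
\begin{align}
\nu_p&=(s+1)(a_p-a_{p-1})+(t+1)(b_p-b_{p+1}),\label{I1}\\
D_p-E_{p-1}&=(k+1)a_p-2(s+1)a_{p-1}+2t\,b_p-(\ell+1)b_{p-1}.\label{I2}
\end{align}
If $m\ge k$, then $b_1=0$.
\end{lm}

\begin{proof}
Put $\mathcal D:=\sum_az_a\wedge(J_a)_*$, so that $\mathcal D^*=-\sum_az_a\ip(J_a)_*$. The form $\alpha_p$ has $\mc$-degree $s$. Taking the wedge product and the contraction of \eqref{Z} with $z=z_a$ and summing, we find
\[
\mathcal D\alpha_p=-2(s+1)A_p,\qquad \mathcal D^*\alpha_p=2(t+1)B_p .
\]
Since $\mathcal D^*\alpha_0=0$, we get $B_0=0$, and so $b_1=0$, if $m\ge k$. Next, $U_x\varphi=\mathcal D(x\ip\varphi)+x\ip\mathcal D\varphi$ for all $\varphi$. Hence
\[
u_p:=\la U_x\alpha_p,\alpha_{p-1}\ra=2t\,b_p-2(s+1)a_{p-1}.
\]
The scalar product of \eqref{V} with $\alpha_p$ is $\nu_p+\frac12(u_{p+1}-u_p)=a_p+b_p$, which gives \eqref{I1}.

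Let $\dd$ and $\dd^*$ act on $\Lambda\mn$, where they are adjoint because $\mn$ is unimodular. The two traces of \eqref{Z}--\eqref{V} are
\[
(k+1)A=\sum_ie_i\wedge X_{e_i}+\dd\alpha,\qquad(\ell+1)B=\sum_ie_i\ip X_{e_i}-\dd^*\alpha .
\]
The operator $\dd$ raises the $\mw$-degree by $2$, and Cartan's formula reads $x\ip\dd\varphi+\dd(x\ip\varphi)=-U_x^*\varphi$. Therefore
\begin{align*}
(k+1)a_p&=D_p+\la x\ip\dd\alpha_{p-1},\alpha_p\ra=D_p-u_p-\la x\ip\alpha_{p-1},\dd^*\alpha_p\ra\\
&=D_p-u_p-E_{p-1}+(\ell+1)b_{p-1},
\end{align*}
which is \eqref{I2}.
\end{proof}

We now eliminate $a_p$ and $b_p$. The resulting identities no longer involve the Lie bracket.

\begin{pro}\label{pro:id}
Let $2\le k\le n-2$. If $m=1$, then
\begin{equation}\label{m1}
(k+1)\nu_k-D_k-\Big(1+\frac{2k}{\ell+1}\Big)E_k=(\ell+1)\nu_{k-1}-E_{k-1}-\Big(1+\frac{2\ell}{k+1}\Big)D_{k-1}.
\end{equation}
If $m=2$, then
\begin{multline}\label{m2}
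\Big[(k+1)\nu_k-D_k-\frac{3k+1}{\ell+1}E_k\Big]+\Big[(\ell+1)\nu_{k-2}-E_{k-2}-\frac{3\ell+1}{k+1}D_{k-2}\Big]\\=\nu_{k-1}-D_{k-1}-E_{k-1}.
\end{multline}
If $k=2$ and $m\ge2$, then
\begin{equation}\label{k2}
3\nu_2-D_2-\frac{2m+3}{n-1}E_2+\frac23\nu_0=\nu_1-D_1-E_1 .
\end{equation}
If $k=3$ and $m\ge3$, put $\gamma:=\frac{3m+4}{n-2}$, $\varepsilon:=\frac{r-2}{m-1}$ and
\[
S:=4\nu_3-D_3-\gamma E_3+(2+\varepsilon)\nu_1-\Big(1+\frac{3\varepsilon}4\Big)D_1-E_1 .
\]
Then
\begin{gather}
\frac{mE_3}{n-2}+\frac{E_1}2+\frac{4\nu_1-3D_1}{4(m-1)}+\nu_2-\frac{D_2}2=\frac{3\nu_0}{8(m-1)},\label{k3a}\\
S=\frac{3\varepsilon}8\nu_0+\nu_2-D_2-E_2.\label{k3b}
\end{gather}
\end{pro}

\begin{proof}
The extreme cases of \eqref{I2} are $(\ell+1)b_k=E_k$ and, for $p=\max(0,k-m)$, $(k+1)a_p=D_p$. With these, \eqref{m1}, \eqref{m2} and \eqref{k2} follow respectively from the three equalities below, which are obtained by substituting \eqref{I1} and \eqref{I2}:
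\begin{gather*}
(k+1)\nu_k-(D_k-E_{k-1})-(\ell+1)\nu_{k-1}=(2k+\ell+1)b_k-(2\ell+k+1)a_{k-1},\\
\begin{split}
(k+1)\nu_k-\nu_{k-1}+(\ell+1)\nu_{k-2}-(D_k-E_{k-1})&+(D_{k-1}-E_{k-2})\\&=(3k+1)b_k+(3\ell+1)a_{k-2},
\end{split}\\
3\nu_2-(D_2-E_1)+D_1-\nu_1=(2m+3)b_2-2a_0 .
\end{gather*}
For $k=3\le m$, the cases $p=0,1$ of Lemma~\ref{lm:id} give
\[
2a_1=\tfrac12D_1+\tfrac34\nu_0,\qquad(m-1)b_2=\tfrac34D_1+\tfrac38\nu_0-\nu_1,
\]
and the cases $p=2,3$ give
\begin{gather*}
\nu_2-\tfrac12(D_2-E_1)=b_2-mb_3,\\
4\nu_3-(D_3-E_2)+(D_2-E_1)-\nu_2=-2a_1+(2+\varepsilon)(m-1)b_2+(3m+4)b_3 .
\end{gather*}
Inserting the values of $a_1$, $b_2$ and $b_3=E_3/(n-2)$ yields \eqref{k3a} and \eqref{k3b}.
\end{proof}

\begin{remark}\label{rem:pol}
If $(\alpha,X)$ is a formal solution and $\eta\in\CK^k(\mn,g)$, then $(\alpha+c\eta,X)$ is a formal solution for every $c$. Taking the coefficient of $c$, we see that Lemma~\ref{lm:id} and Proposition~\ref{pro:id} remain true when $\nu_p,D_p,E_p$ are computed with $\eta$ in place of $\alpha$, and $a_p,b_p$ are replaced by their polarizations.
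\end{remark}

\section{Left-invariant forms when the commutator has dimension at most $2$}

In this section $X=0$ and $2\le k\le n-2$. The even and odd parts of a solution are again solutions, so we study them separately.

\begin{pro}\label{pro:m1}
Let $m=1$, $z:=z_1$ and $\omega:=\omega_1$. The left-invariant conformal Killing forms of $\mc$-degree $1$ are Killing. They are spanned by the forms $z\wedge\omega^j$ and the parallel forms ${\rm vol}_{\mv\oplus\mc}\wedge\Lambda\ma$. Those of $\mc$-degree $0$ are their Hodge duals.
\end{pro}

\begin{proof}
A form $z\wedge\beta$ is coclosed, because $\dd^*$ raises the $\mc$-degree. If it is conformal Killing, \eqref{V} gives $J_1x\wedge\beta=x\ip A'$ for some $A'\in\Lambda\mw$. Taking $x\in\ma$ shows that $A'\in\Lambda\mv$. So the components of $\beta$ of positive $\ma$-degree are divisible by ${\rm vol}_\mv$. The component in $\Lambda\mv$ is annihilated by the operators $J_1x\wedge x\ip$, which span the symplectic Lie algebra of $\omega$. It is therefore a multiple of a power of $\omega$. The converse is immediate.
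\end{proof}

For the rest of the section $m=2$.

\begin{defi}
We call $(\mn,g)$ \emph{reciprocal} if $m=2$ and $J_1J_2=c\,\Id$ with $c\ne0$, for some orthonormal basis $z_1,z_2$ of $\mc$.
\end{defi}

Every invertible skew-symmetric matrix $J_1$ whose square is not scalar defines such algebras, through $J_2:=cJ_1^{-1}$. They exist in all even dimensions $n\ge6$.

\subsection{The case of $\mc$-degree one}
Let $\alpha=z_1\wedge\beta_1+z_2\wedge\beta_2$ with $\beta_a\in\Lambda^{k-1}\mw$. Then $\dd\alpha$ has $\mc$-degree $0$ and $\dd^*\alpha$ has $\mc$-degree $2$. Hence $\alpha$ is conformal Killing if and only if $(J_a)_*\beta_b=0$ for all $a,b$ and there are $A',B'\in\Lambda\mw$ with
\begin{equation}\label{TB}
J_1x\wedge\beta_1+J_2x\wedge\beta_2=x\ip A',\qquad J_1x\ip\beta_2-J_2x\ip\beta_1=x\wedge B',\qquad x\in\mw .
\end{equation}
It is Killing exactly when $B'=0$. On a reciprocal algebra, $J_1$ and $J_2$ commute, and $(\beta_1,\beta_2)=(\omega_1^j,0)$ solves \eqref{TB} with $A'=\omega_1^{j+1}/(j+1)$ and $B'=-jc\,\omega_1^{j-1}$. Thus $z_1\wedge\omega_1^j$, and likewise $z_2\wedge\omega_2^j$, is a strict conformal Killing form.

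Whenever $J_1$ and $J_2$ commute, we fix an orthogonal splitting $\mv=\Pi_1\oplus\dots\oplus\Pi_q$ into invariant planes, with area forms $\sigma_i$. Then $\omega_{J_z}=\sum_i\la\mu_i,z\ra\sigma_i$ for some non-zero vectors $\mu_i$ which span $\mc$. The torus $T:=\prod_i{\rm SO}(\Pi_i)$ acts by isometric automorphisms.

\begin{lm}\label{lm:comm}
If $\alpha\in\CK^k(\mn,g)$ is non-zero and of $\mc$-degree $1$, then $[J_1,J_2]=0$ and $\alpha$ is $T$-invariant.
\end{lm}

\begin{proof}
Take $x=e_i$ in the first equation of \eqref{TB}, multiply by $e_i$ or by $J_ze_i$, and sum. This gives
\[
2\sum_a\omega_a\wedge\beta_a=(k+1)A',\qquad\sum_a\omega_{[J_z,J_a]}\wedge\beta_a=(J_z)_*A' .
\]
Applying $(J_z)_*$ to the first relation and comparing, we get $(k-1)(J_z)_*A'=0$. We can now apply $(J_1)_*$ and $(J_2)_*$ to \eqref{TB} and obtain $[J_1,J_2]x\wedge\beta_a=0$. The same argument for $*\alpha$ gives $[J_1,J_2]x\ip\beta_a=0$. Since $\alpha\ne0$, we conclude that $[J_1,J_2]=0$.

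The part of $\alpha$ of $\Pi_i$-degree $1$ is a solution, since it is the part on which $-\Id_{\Pi_i}\in T$ acts by $-1$. For this part and $x\in\Pi_i$, the two sides of each equation in \eqref{TB} have different $\Pi_i$-degrees, so they vanish. With $\mu_i=(\mu_i^1,\mu_i^2)$, this means that $\mu_i^1\beta_1+\mu_i^2\beta_2=0=\mu_i^1\beta_2-\mu_i^2\beta_1$. Hence this part is zero, and $\alpha$ is $T$-invariant.
\end{proof}

\begin{pro}\label{pro:deg1}
Let $\dim\mz=m=2$ and $3\le k\le n-3$. Non-zero forms of $\mc$-degree $1$ in $\CK^k(\mn,g)$ exist only if $[J_1,J_2]=0$ and $k=2j+1$. In that case they are as follows.
\begin{enumerate}
\item[(a)] If $(\mn,g)$ is reciprocal, they are spanned by $z_1\wedge\omega_1^j$ and $z_2\wedge\omega_2^j$.
\item[(b)] If $\mn=\mh_{2q_1+1}\oplus\mh_{2q_2+1}$ is an orthogonal sum, with $z_a$ central in the $a$-th summand, they are spanned by $\eta_1,\eta_2$. Here $\eta_a=z_a\wedge\omega_a^j$ if $j\le q_a$, and $\eta_a=*(z_b\wedge\omega_b^{q-j})$ with $b\ne a$ if $j>q_a$.
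\item[(c)] Otherwise, they are the multiples of the Killing form $\sum_az_a\wedge\omega_a$ if $k=3$, the multiples of its Hodge dual if $k=n-3$, and zero in the other degrees.
\end{enumerate}
\end{pro}

\begin{proof}
By Lemma~\ref{lm:comm}, $\alpha=\sum_{|I|=j}\zeta_I\wedge\sigma_I$, where $\sigma_I=\bigwedge_{i\in I}\sigma_i$, $\zeta_I\in\mc$ and $1\le j\le q-1$. The equations \eqref{TB} say that $\la\zeta_I,\mu_i\ra$ for $i\notin I$ depends only on $I\cup\{i\}$, and that $\det(\mu_i,\zeta_I)$ for $i\in I$ depends only on $I\setminus\{i\}$. Equivalently,
\begin{equation}\label{exch}
\la\zeta_I,\mu_l\ra=\la\zeta_{I'},\mu_i\ra,\qquad\det(\mu_i,\zeta_I)=\det(\mu_l,\zeta_{I'})
\end{equation}
whenever $I'$ is obtained from $I$ by replacing $i\in I$ with $l\notin I$. Let $\mu^\perp$ denote the rotation of $\mu$ by a right angle, so that $\la\mu^\perp,\cdot\ra=\det(\mu,\cdot)$.

Suppose first that the $\mu_i$ lie on two orthogonal lines $\R z_1$ and $\R z_2$, which is case (b). Let $I_1$ be the set of indices with $\mu_i\in\R z_1$. If $\mu_l=t\mu_i^\perp$, then \eqref{exch} gives $(1+t^2)\det(\mu_i,\zeta_I)=0$. So $\la\zeta_I,z_1\ra=0$ unless $I\subset I_1$ or $I\supset I_1$. These remaining sets $I$ are connected by exchanges with $\mu_i$ parallel to $\mu_l$. By \eqref{exch}, one of the corresponding numbers $\la\zeta_I,z_1\ra$ determines the others. The same holds for $z_2$, so the space of solutions has dimension at most $2$. It contains $\eta_1$ and $\eta_2$, since Killing forms on a factor are Killing on the product.

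In all other cases, the graph which joins $i$ to $l$ when $\la\mu_i,\mu_l\ra\ne0$ is connected. Along an edge, \eqref{exch} determines $\zeta_{I'}$ from $\zeta_I$. The transpositions along edges generate the symmetric group, so $\alpha$ is determined by any one of the $\zeta_I$. The space of solutions thus has dimension at most $2$, which proves (a).

Assume that $(\mn,g)$ is not reciprocal. After renumbering, $\mu_1$ and $\mu_2$ are neither parallel nor orthogonal. Up to scale there is a unique non-zero trace-free quadratic form $Q$ on $\mc$ with $Q(\mu_1)=Q(\mu_2)$. This common value is non-zero, because $Q$ vanishes exactly on two orthogonal lines. If all the $Q(\mu_i)$ were equal, the algebra would be reciprocal, with $z_1,z_2$ on these lines. So we may assume that $Q(\mu_3)\ne Q(\mu_1)$.

Consider the system \eqref{exch} for the one-element subsets of $\{1,2,3\}$. Its first equation gives $\zeta_i=R\mu_i$ with $R$ symmetric. By the second, the trace-free quadratic form $\det(\mu,R\mu)$ takes equal values at $\mu_1,\mu_2,\mu_3$. It therefore vanishes, and $\zeta_i=s\mu_i$ for some $s\in\R$. This proves (c) for $j=1$, and by duality for $j=q-1$. The system for the two-element subsets of $\{1,2,3\}$ reduces to the previous one by a rotation, so its solutions are $\zeta_{\{1,2,3\}\setminus\{i\}}=s'\mu_i^\perp$.

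Finally let $2\le j\le q-2$. Fix $j-2$ indices greater than $4$ and omit them from the notation. By the above, $\zeta_{\{i,4\}}=s\mu_i$ and $\zeta_{\{1,2,3\}\setminus\{i\}}=s'\mu_i^\perp$ for $i\le3$. Apply the first equation of \eqref{exch} to $\{1,2\},\{1,4\}$ and the second to $\{1,3\},\{3,4\}$. We get
\[
s'\det(\mu_3,\mu_4)=s\la\mu_1,\mu_2\ra,\qquad s'\la\mu_1,\mu_2\ra=-s\det(\mu_3,\mu_4).
\]
As $\la\mu_1,\mu_2\ra\ne0$, this forces $s=s'=0$, and hence $\alpha=0$.
\end{proof}

\subsection{The case of even $\mc$-degree}

\begin{pro}\label{pro:even}
If $\dim\mz=m=2$ and $3\le k\le n-3$, then every form of even $\mc$-degree in $\CK^k(\mn,g)$ vanishes.
\end{pro}

\begin{proof}
Write $\alpha=\Phi+z_1\wedge z_2\wedge\varphi$ with $\Phi,\varphi\in\Lambda\mw$. Hodge duality exchanges the roles of $(\Phi,k)$ and $(\varphi,\ell)$. From \eqref{Z} we get
\[
A=-\tfrac12\sum_az_a\wedge(J_a)_*\Phi,\qquad B=\tfrac12\big(z_1\wedge(J_2)_*\varphi-z_2\wedge(J_1)_*\varphi\big).
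\]
Set $K:=J_1+iJ_2$, $L:=\bar K$, $\psi:=i\varphi$, $F:=K_*\Phi$ and $G:=K_*\psi$. Then \eqref{V} becomes
\begin{equation}\label{K}
Kx\ip\Phi+Kx\wedge\psi=x\ip F+x\wedge G,\qquad x\in\mw_\C .
\end{equation}
Its two traces are
\begin{equation}\label{Ktr}
2\omega_K\wedge\psi=(k+1)F,\qquad\sum_ie_i\ip Ke_i\ip\Phi=(\ell+1)G .
\end{equation}
By \eqref{omega} and $\bar\psi=-\psi$, we have $\omega_{[K,L]}\wedge\bar\psi=K_*(\omega_L\wedge\bar\psi)+\omega_L\wedge G$. Using the conjugates of \eqref{Ktr}, we find
\begin{equation}\label{cross}
\sum_i\la Ke_i\ip\Phi,\overline{Ke_i\wedge\psi}\ra=\la\Phi,\omega_{[K,L]}\wedge\bar\psi\ra=-\frac{k+1}2|F|^2-\frac{\ell+1}2|G|^2 .
\end{equation}
It is enough to prove that $F=G=0$. Indeed, \eqref{K} and \eqref{cross} then give $Kx\ip\Phi=0=Kx\wedge\psi$, and so $\alpha=0$ because $\ma=0$. We distinguish three cases.

\emph{Case 1: $K^2$ is not scalar.} For a generic null vector $x$, the vector $Kx$ is not null. Applying $P_x$ to \eqref{K} gives $Kx\ip P_x\Phi+Kx\wedge P_x\psi=0$, so both terms vanish. By Lemma~\ref{lm:null}(b) and \eqref{Ktr},
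\[
Kx\ip\Phi=-\frac1k\,x\ip F+\frac{\ell+1}\ell\,x\wedge G .
\]
The left-hand side of \eqref{cross} is then $-\frac{k+1}k|F|^2-\frac{\ell+1}\ell|G|^2$. Since $k,\ell\ge3$, we obtain $F=G=0$.

In the two remaining cases $K^2=c\,\Id$ for some $c\in\C$. Applying $K_*$ to \eqref{K} and taking traces gives $K_*F=c\Phi$ and $K_*G=c\psi$.

\emph{Case 2: $c\ne0$.} The eigenspaces $V_\pm$ of $K$ are isotropic. Both $\Phi$ and $\psi$ are sums of components $\Phi_\pm,\psi_\pm$ of weights $\pm1$. For $x\in V_-$, equation \eqref{K} reads $x\ip\Phi_++x\wedge\psi_+=0$, whence $P_x\Phi_+=P_x\psi_+=0$. Lemma~\ref{lm:null}(c) gives $\Phi_+=\psi_+=0$. Similarly $\Phi_-=\psi_-=0$.

\emph{Case 3: $c=0$.} Put $\Theta:=\omega_K\wedge L_*\psi+\omega_L\wedge K_*\psi$. The first relation in \eqref{Ktr} and its conjugate give $(k+1)[L,K]_*\Phi=2\Theta$. On the other hand, multiplying \eqref{K} at $x=e_i$ by $Le_i$ and summing, we get
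\[
-(LK)_*\Phi+\omega_{[L,K]}\wedge\psi=L_*K_*\Phi-2\omega_L\wedge K_*\psi .
\]
Subtracting the conjugate equation yields $[L,K]_*\Phi=\Theta$. Hence $\Theta=0$ and $[L,K]_*\Phi=0$, and by duality $[L,K]_*\psi=0$.

Since $K_*F=0$, \eqref{Ktr} gives $\omega_K\wedge G=0$. Using $K_*G=0$, we obtain
\[
0=K_*\Theta-L_*(\omega_K\wedge G)=2\,\omega_{[K,L]}\wedge G .
\]
Now take $x=Ke_i$ in \eqref{K}, multiply by $Le_i$ and sum. The result is $\sum_iLe_i\wedge Ke_i\ip F=0$. Pairing with $\bar F$ shows that $Ke_i\ip F=0$ for all $i$, that is, $F\in\Lambda^k\ker K$. Thus $L_*F$ lies in $\Lambda^{k-1}\ker K\wedge\ker L$. It is also real, because $L_*K_*\Phi=K_*L_*\Phi$. As $\ker K\cap\ker L=0$ and $k\ne2$, it vanishes. So $|F|^2=-\la L_*F,\Phi\ra=0$, and $G=0$ by duality.
\end{proof}

Combining the two propositions gives the following result.

\begin{teo}\label{teo:center2}
Assume that $\mz=[\mn,\mn]$ has dimension $2$, and let $3\le k\le n-3$. Then $\CK^k(\mn,g)=0$ unless $k$ is odd and $[J_1,J_2]=0$. In that case it is the space described in Proposition~\ref{pro:deg1}.
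\end{teo}

\begin{remark}\label{rem:gap}
Reciprocal algebras are counterexamples to Proposition 5.1 and Theorem 5.6 of \cite{va3}. In the proof given there, one has $B_a=\sum_ba_{ab}A_b$ with $(a_{ab})$ symmetric, and the equality $g(B_1,A_2)=g(B_2,A_1)$ is inferred. However, the difference of these two numbers is $(a_{11}-a_{22})g(A_1,A_2)+a_{12}(|A_2|^2-|A_1|^2)$, which need not vanish.
\end{remark}

\begin{remark}
On a reciprocal algebra, $\omega_1=\sum x_i\sigma_i$ and $\omega_2=-c\sum x_i^{-1}\sigma_i$, where the $x_i^2$ are not all equal. So $\omega_1^{j+1}$ and $\omega_2^{j+1}$ are independent for $j+1<q$. In the range $3\le k\le n-3$, non-zero closed solutions therefore occur only for $k=n-3$, and coclosed ones only for $k=3$. For $n\ge8$ we obtain, in each odd degree of this range, conformal Killing forms which are not sums of Killing forms and Hodge duals of Killing forms. Forms of degree $2$ with this property were found in \cite{HO}, on Lie algebras which are not $2$-step nilpotent.
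\end{remark}

\section{Conformal Killing forms with exponential coefficients}

We say that a complex form has \emph{exponent} $\lambda\in\mw_\C$ if it equals $e^{\la\lambda,\pi\ra}\alpha$ with $\alpha\in\Lambda^k\mn_\C$. It is conformal Killing if and only if $(\alpha,\lambda\otimes\alpha)$ is a formal solution. Throughout this section we consider such a solution, with $\lambda\ne0$, $\alpha\ne0$ and $2\le k\le n-2$, and we put $N_p:=|\alpha_p|^2$.

\subsection{The case of $1$-dimensional commutator}
We say that $(\mn,g)$ is of \emph{Vaisman type} if $\mc=\R z$ and $\ma=\R\tau$ for unit vectors $z,\tau$, and $J_z^2=-\mu^2\Id$ on $\mv$ for some $\mu>0$. In this case, for $k=2j$ and $\omega=-\dd z$, we let $\mathcal E^k$ be the span of the two forms
\begin{equation}\label{exc}
e^{\pm\mu\la\tau,\pi\ra/2}\,(\omega\pm\mu\,\tau\wedge z)^j .
\end{equation}
In all other cases we set $\mathcal E^k:=0$. A group of Vaisman type is conformal in two ways to the K\"ahler cone over a Heisenberg group. The forms \eqref{exc} come from the powers of the K\"ahler forms, by the conformal invariance of the equation \cite{uwe}.

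\begin{pro}\label{pro:exp1}
If $m=1$, the conformal Killing forms with non-zero exponent are the multiples of the forms \eqref{exc}. Moreover, if $e^{\la\lambda,\pi\ra}\alpha$ is one of the forms \eqref{exc} and $e^{\la\lambda,\pi\ra}(\alpha'+\la\kappa,\pi\ra\alpha)$ is conformal Killing for some $\alpha'\in\Lambda^k\mn_\C$ and $\kappa\in\mw_\C$, then $\kappa=0$.
\end{pro}

\begin{proof}
Write $J=J_z$. For null $x\in\mw_\C$, equation \eqref{V} gives $(2\la\lambda,x\ra+\theta_x)P_x\alpha=0$. By Lemma~\ref{lm:null}(a), $P_x\alpha\ne0$ for generic null $x$. The non-zero eigenvalues of $\theta_x$ on forms are the square roots of $-\la Jx,Jx\ra$. So $\la Jx,Jx\ra+4\la\lambda,x\ra^2$ vanishes on the null cone, that is,
\[
J^2=c\,\Id+4\lambda\otimes\lambda\qquad\text{for some }c .
\]
Thus $J^2$ has one eigenvalue of multiplicity $r-1$ and one simple eigenvalue. The simple one must be $0$. Hence $(\mn,g)$ is of Vaisman type and $2\lambda=\rho\tau$ with $\rho=\pm\mu$.

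Write $\alpha=\Phi+z\wedge\beta$ with $\Phi,\beta\in\Lambda\mw_\C$. The system \eqref{Z}--\eqref{V} is equivalent to the existence of $A',B'\in\Lambda\mw_\C$ with
\begin{equation}\label{two}
\begin{aligned}
\rho\la\tau,x\ra\Phi+x\wedge J_*\beta-Jx\wedge\beta&=x\ip A',\\
\rho\la\tau,x\ra\beta+Jx\ip\Phi-x\ip J_*\Phi&=x\wedge B' .
\end{aligned}
\end{equation}
Decompose $\Phi=\Phi^0+\tau\wedge\Phi^1$ and $\beta=\beta^0+\tau\wedge\beta^1$, with $\Phi^i,\beta^i\in\Lambda\mv_\C$. Taking $x=\tau$ gives
\[
\tau\ip A'=\rho\Phi^0,\qquad\rho\Phi^1=-J_*\beta^0,\qquad\rho\beta^0=J_*\Phi^1 .
\]
Let $V_\pm\subset\mv_\C$ be the $\pm i\mu$-eigenspaces of $J$. By the first equation in \eqref{two}, a component $\varphi$ of $\beta^0$ or $\beta^1$ of weight $w$ satisfies $(w\mp1)P_x\varphi=0$ for $x\in V_\pm$. By Lemma~\ref{lm:null}(c), it vanishes if $w=\pm1$, and it is a multiple of a power of $\omega$ otherwise. So $J_*\beta=0$, which gives $\Phi^1=0$ and $\beta^0=0$.

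The first equation in \eqref{two} now reads $\rho\,x\ip\Phi^0=-Jx\wedge\beta^1$ for $x\in\mv$. Hence $k=2j$ and, up to a factor, $\Phi=\omega^j$ and $\beta=-j\rho\,\tau\wedge\omega^{j-1}$. This is \eqref{exc}. Conversely, these forms satisfy \eqref{two} with $A'=\rho\,\tau\wedge\omega^j$ and $B'=-j\mu^2\omega^{j-1}$.

For the last assertion, \eqref{V} gives $(2\la\lambda,x\ra+\theta_x)P_x\alpha'=-2\la\kappa,x\ra P_x\alpha$ for null $x$. The right-hand side lies in the kernel of $2\la\lambda,x\ra+\theta_x$. This operator is semisimple for generic null $x$, since then $\la Jx,Jx\ra\ne0$. So $\la\kappa,x\ra P_x\alpha=0$, and $\kappa=0$.
\end{proof}

\subsection{The case of larger commutator}
We first note that $\alpha^\ev$ and $\alpha^\od$ are both non-zero. Otherwise $(0,\lambda\otimes\alpha)$ would be a formal solution. Then $\la\lambda,y\ra P_y\alpha=0$ for all null $y\in\mn_\C$, contrary to Lemma~\ref{lm:null}(a).

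We shall apply Proposition~\ref{pro:id} to the formal solution
\begin{equation}\label{mixed}
\big(\alpha^\ev+\bar\alpha^\od,\ \lambda\otimes\alpha^\od+\bar\lambda\otimes\bar\alpha^\ev\big).
\end{equation}
For odd $p$ it has
\[
\nu_p=\la\lambda,x\ra N_p,\qquad D_p=\la\lambda\wedge\alpha_p,x\wedge\bar\alpha_p\ra,\qquad E_p=\la\lambda\ip\alpha_p,x\ip\bar\alpha_p\ra .
\]
For even $p$ the same formulas hold with $\lambda$ and $\alpha_p$ conjugated. Put $x_\ev:=\lambda/|\lambda|^2$ and $x_\od:=\bar\lambda/|\lambda|^2$. If $x$ is one of these two vectors, then
\begin{equation}\label{rule}
\begin{cases}
\nu_p=N_p\ \text{ and }\ 0\le D_p,E_p\le N_p&\text{if $p$ has the parity attached to $x$,}\\
D_p+E_p=\nu_p&\text{if $p$ has the other parity.}
\end{cases}
\end{equation}

One more relation comes from the symmetric conformal Killing tensor associated with a pair of solutions. The left-invariant tensors of this kind are studied in \cite{va4}.

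\begin{lm}\label{lm:trace}
Put $c_p:=r(k-p)-mp$. If ${\rm Re}\,\lambda\ne0$, then $\sum_pc_pN_p=0$. If ${\rm Im}\,\lambda\ne0$, then $\sum_p(-1)^pc_pN_p=0$.
\end{lm}

\begin{proof}
Let $\alpha'$ define a solution with exponent $\lambda'\ne-\lambda$, and put $Q(y):=\la y\ip\alpha,y\ip\alpha'\ra$. Fix a unit vector $z\in\mc$. Let $y=x+z$, where $x\in\mw_\C$ and $\la x,x\ra=-1$. Then $y$ is null and $\nabla_yy=-J_zx$. Contracting the conformal Killing equation with $y$ gives
\[
\la\lambda,x\ra\,y\ip\alpha+\nabla_y(y\ip\alpha)+J_zx\ip\alpha=-y\wedge(y\ip B).
\]
Pair this with $y\ip\alpha'$, and add the same relation with $\alpha$ and $\alpha'$ exchanged. The polynomial $h(x):=Q(x+z)$ then satisfies
\[
\la\lambda+\lambda',x\ra\,h(x)+\dd h_x(J_zx)=0\qquad\text{on the quadric }\la x,x\ra=-1 .
\]
Suppose that $h\not\equiv0$ on this quadric, and represent it there by a polynomial of minimal degree. Its leading part is not divisible by the irreducible polynomial $\la x,x\ra$. The vector field $J_zx$ is tangent to the quadric and does not raise degrees. So the leading part of the left-hand side is not divisible by $\la x,x\ra$ either, a contradiction.

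Hence $Q(z\pm ie)=0$, and so $Q(z)=Q(e)$, for all unit vectors $z\in\mc$ and $e\in\mw$. This gives $\sum_pc_p\la\alpha_p,\alpha'_p\ra=0$. It remains to take $(\alpha',\lambda')=(\bar\alpha,\bar\lambda)$ and $(\bar\alpha^\ev-\bar\alpha^\od,-\bar\lambda)$.
\end{proof}

\begin{pro}\label{pro:exp2}
Let $m\ge2$ and $2\le k\le n/2$. If $m=2$ or $k\le3$, there is no non-zero conformal Killing $k$-form with non-zero exponent.
\end{pro}

\begin{proof}
Let $k=2$. Take $x=x_\ev$ in \eqref{k2}. The right-hand side vanishes by \eqref{rule}, and $\frac{2m+3}{n-1}<2$ since $r\ge3$. So $\alpha^\ev=0$, a contradiction.

Let $m=2$ and $k\ge3$. In \eqref{m2} take the vector $x$ attached to the parity of $k$. The right-hand side vanishes again. Since $\frac{3k+1}{\ell+1}<k$ and $\frac{3\ell+1}{k+1}<\ell$, we get $\alpha_k=\alpha_{k-2}=0$, a contradiction.

Now let $k=3\le m$, and put $M:=\frac{3N_0}{8(m-1)}$. From now on $S$ is computed with $x=x_\od$. Note that $D_3=0$ if $r=3$. By \eqref{rule},
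\begin{equation}\label{Slow}
S\ge\frac\varepsilon4N_1+\delta N_3,\qquad\delta:=\begin{cases}3-\gamma=\frac{3r-10}{n-2}&\text{if }r\ge4,\\[2pt] 4-\gamma=\frac m{m+1}&\text{if }r=3.\end{cases}
\end{equation}
In particular $S>0$. Equation \eqref{k3b} gives $S=(r-2)M\la\bar\lambda,\bar\lambda\ra/|\lambda|^2$. So $M>0$, and $\la\lambda,\lambda\ra$ is real and positive. Writing $\lambda=u+iv$ and $\kappa:=|v|^2/|\lambda|^2$, we have $u\ne0$, $\kappa<\frac12$ and
\begin{equation}\label{Sval}
S=(r-2)(1-2\kappa)M .
\end{equation}

\emph{Suppose that $v=0$.} Then $x_\ev=x_\od$, and both lines of \eqref{rule} hold for all $p$. In particular $S\ge3N_3+(1-\gamma)E_3+N_1$. By \eqref{k3a}, $4M\ge\frac{4m}{n-2}E_3+2N_2$. Since $1-\gamma+\frac{4m}{n-2}\ge0$, adding these inequalities gives
\[
N_1+2N_2+3N_3\le(r+2)M .
\]
By Lemma~\ref{lm:trace},
\[
m(N_1+2N_2+3N_3)=r(3N_0+2N_1+N_2)\ge8r(m-1)M .
\]
Thus $m(r+2)\ge8r(m-1)$, which is false.

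\emph{Suppose that $v\ne0$.} Both relations of Lemma~\ref{lm:trace} hold, so
\[
2mN_2=r(3N_0+N_2),\qquad 2rN_1=m(N_1+3N_3).
\]
The first gives $N_2\ge\frac83rM$, hence $\frac12N_2-M\ge rM$. The second gives $m\le2r$. Take $x=x_\ev$ in \eqref{k3a}. For odd $p$ we have $\nu_p=(1-2\kappa)N_p\ge0$, $D_p=\nu_p-E_p$ and
\[
{\rm Re}\,E_p=\big(|u\ip\alpha_p|^2-|v\ip\alpha_p|^2\big)/|\lambda|^2\ge-\kappa N_p .
\]
After eliminating $D_1$, the coefficients of $E_3$ and $E_1$ in \eqref{k3a} lie between $0$ and $1$. Taking real parts, we obtain
\[
rM\le\tfrac12N_2-M\le\kappa(N_1+N_3).
\]
Together with \eqref{Sval} and $\kappa(1-2\kappa)\le\frac18$, this yields $S\le\frac{r-2}{8r}(N_1+N_3)$. But $m\le2r$ implies $\frac\varepsilon4>\frac{r-2}{8r}$ and $\delta\ge\frac15>\frac{r-2}{8r}$. This contradicts \eqref{Slow}.
\end{proof}

\section{Conformal Killing forms with polynomial coefficients and the classification}

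Let $\mathcal F^k:=\{\pi\ip\Omega\mid\Omega\in\Lambda^{k+1}\ma\}$. These are the Killing $k$-forms of the Euclidean factor which vanish at the origin, pulled back to $N$.

\begin{lm}\label{lm:flat}
If $(\alpha,X)$ is a real formal solution and $X$ takes values in $\Lambda^k\ma$, then $X_x=x\ip\Omega$ for some $\Omega\in\Lambda^{k+1}\ma$.
\end{lm}

\begin{proof}
Let $\varphi^{(i)}$ be the component of $\varphi$ of degree $i$ in $\mv\oplus\mc$. Contracting \eqref{Z} with $z$ and projecting to $\Lambda\ma$ gives $B^{(0)}=0$. For $x\in\ma$ we have $\theta_x=0$, so \eqref{V} gives $X_x=x\ip A^{(0)}$ and $x\ip A^{(1)}+x\wedge B^{(1)}=0$. Multiplying the last relation by $x$ and summing over a basis of $\ma$, we get $A^{(1)}=0$. For $x\in\mv$, the projection of \eqref{V} to $\Lambda\ma$ is then $X_x=x\ip A^{(1)}=0$.
\end{proof}

\begin{pro}\label{pro:lin}
Let $2\le k\le n/2$, and assume that $k\le3$ or $\dim\mz\le2$. If $(\alpha,X)$ is a real formal solution and $X$ takes values in $\CK^k(\mn,g)$, then $X_x=x\ip\Omega$ for some $\Omega\in\Lambda^{k+1}\ma$.
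\end{pro}

\begin{proof}
By Lemma~\ref{lm:flat}, it suffices to show that $X$ takes values in $\Lambda^k\ma$.

Suppose first that $m=2$ and $k\ge3$. Then $\CK^k(\mn,g)=\Lambda^k\ma\oplus W$, where $W$ consists of forms on $\mv\oplus\mc$ of $\mc$-degree $1$. This follows from Theorem~\ref{teo:center2} if $\ma=0$, and from Proposition~\ref{pro:known} otherwise. We may assume that $W\ne0$, so that Lemma~\ref{lm:comm} applies.

The operator $\theta_x$ is semisimple whenever the matrix $(\la J_ax,J_bx\ra)$ has distinct non-zero eigenvalues. This holds for the null vector $x_1+ix_2$, if $x_l\in\Pi_l$ are unit vectors and $\mu_1,\mu_2$ are independent. So it holds for generic null $x$. By \eqref{V}, $P_xX_x$ lies in the image of $\theta_x$. It also lies in the kernel, because $X_x\in\CK^k(\mn,g)_\C$. Hence $P_xX_x=0$ for all null $x$.

The $W$-component of $X$ satisfies the same condition. This condition is invariant under $T\times\{\pm1\}^{\dim\ma}$. That group acts trivially on $W$, and with pairwise distinct characters on $\mw_\C$. So the $W$-component is a sum of terms $\xi\otimes\eta$, each with $\la\xi,x\ra P_x\eta=0$ for all null $x$. They vanish by Lemma~\ref{lm:null}(a).

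In all other cases, Propositions~\ref{pro:known} and~\ref{pro:m1} give
\[
\CK^k(\mn,g)=\Lambda^k\ma\oplus\R\eta_1\oplus\dots\oplus\R\eta_h,
\]
where each $\eta_i$ is even or odd. Moreover, any two non-zero summands either have opposite parities or live on different de Rham factors. Let $\lambda\otimes\eta$ be the component of $X$ along $\eta=\eta_i$, and apply Remark~\ref{rem:pol} with this $\eta$ and $x=\lambda$. Since $k\ge2$, the other summands do not contribute, and
\[
\nu_p=|\lambda|^2|\eta_p|^2,\qquad D_p=|\lambda\wedge\eta_p|^2,\qquad E_p=|\lambda\ip\eta_p|^2,\qquad D_p+E_p=\nu_p .
\]
If $m=1$, \eqref{m1} becomes
\[
k\Big(\nu_k-\frac{2E_k}{\ell+1}\Big)=\ell\Big(\nu_{k-1}-\frac{2D_{k-1}}{k+1}\Big).
\]
One side vanishes by parity, so $\lambda=0$. If $k=2\le m$, then $\eta$ is even, and \eqref{k2} gives $\lambda=0$. Let $k=3\le m$. If $\eta$ is odd, \eqref{k3b} gives $0=S\ge\min(3,4-\gamma)\nu_3+\nu_1$, and $\gamma<4$. If $\eta$ is even, \eqref{k3b} gives $\nu_0=0$, and then \eqref{k3a} gives $\nu_2=0$. In both cases $\lambda=0$.
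\end{proof}

We can now prove the main result.

\begin{teo}\label{teo:main}
Let $\mathcal U$ be a connected open subset of a simply connected $2$-step nilpotent Riemannian Lie group of dimension $n$, and let $2\le k\le n-2$. If $k\le3$ or $\dim\mz\le2$, then
\[
\CK^k(\mathcal U)=\CK^k(\mn,g)\oplus\mathcal F^k\oplus\mathcal E^k .
\]
\end{teo}

\begin{proof}
We may take $\mathcal U=N$. If $k>n/2$, then $\dim\ma\le2$, so $\mathcal F^k=\mathcal F^{n-k}=0$. By Hodge duality we may therefore assume that $k\le n/2$.

The group $N$ acts on $\CK^k(N)_\C$ by left translations. Since $N$ is nilpotent, this space is the sum of its generalized weight spaces. The weight vectors are the forms with an exponent. By Propositions~\ref{pro:exp1} and~\ref{pro:exp2}, those of non-zero weight are the multiples of the forms \eqref{exc}. Suppose that the generalized weight space of such a form $e^{\la\lambda,\pi\ra}\alpha$ had dimension greater than $1$. By Engel's theorem it would contain a form $e^{\la\lambda,\pi\ra}(\alpha'+\la\kappa,\pi\ra\alpha)$ with $\kappa\ne0$, which Proposition~\ref{pro:exp1} excludes. So the non-zero weights contribute exactly $\mathcal E^k$.

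Let $\mathcal S$ be the real generalized weight space of weight $0$, and put $\mathcal S':=\CK^k(\mn,g)\oplus\mathcal F^k\subset\mathcal S$. For $\xi\in\mn$, let $\mathcal L_\xi$ be the Lie derivative along the corresponding right-invariant vector field. Suppose that $\varphi\in\mathcal S$ and that all the $\mathcal L_\xi\varphi$ are left-invariant. Then $\varphi-\varphi(e)$ is a homomorphism $N\to\CK^k(\mn,g)$. So $\varphi=\varphi(e)+X_\pi$ for a formal solution $(\varphi(e),X)$, and $\varphi\in\mathcal S'$ by Proposition~\ref{pro:lin}.

If $\mathcal S\ne\mathcal S'$, Engel's theorem provides $\varphi\in\mathcal S\setminus\mathcal S'$ with $\mathcal L_\xi\varphi\in\mathcal S'$ for all $\xi$. Let $\pi\ip\Omega(\xi)$ be the $\mathcal F^k$-component of $\mathcal L_\xi\varphi$. Since $\ma$ is central,
\[
\xi'\ip\Omega(\xi)=\mathcal L_{\xi'}\mathcal L_\xi\varphi=\mathcal L_\xi\mathcal L_{\xi'}\varphi=\xi\ip\Omega(\xi'),\qquad\xi\in\mn,\ \xi'\in\ma .
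\]
The restriction of $\Omega$ to $\ma$ is thus symmetric in its first two arguments and skew-symmetric in the second and third, so it vanishes. The same relation then gives $\Omega=0$. By the previous paragraph $\varphi\in\mathcal S'$, a contradiction.
\end{proof}

For Killing forms, no restriction on the center is needed in any degree.

\begin{teo}\label{teo:killing}
For every connected open subset $\mathcal U$ of a simply connected $2$-step nilpotent Riemannian Lie group and every $k\ge2$, one has $\K^k(\mathcal U)=\K^k(\mn,g)\oplus\mathcal F^k$.
\end{teo}

\begin{proof}
Here $b_p=0$ for all $p$. Suppose that $\nu_p=E_p=0$ for $p<P$. Then \eqref{I1} gives $a_p=0$ for $p<P$. The case $p=P$ and the cases $p=0,1$ of Lemma~\ref{lm:id} yield respectively
\begin{equation}\label{kil}
(k+1)\nu_P=(k-P+1)D_P,\qquad\frac{k+1}k\nu_1-D_1=\frac{k-1}{k+1}\nu_0 .
\end{equation}
Moreover, for $x\in\mw$ and a Killing form $\varphi$, the form $x\ip\varphi$ is parallel along the geodesic $\exp(tx)$. So it has constant norm there.

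Let $e^{\la\lambda,\pi\ra}\alpha$ be a non-zero Killing form with $\lambda\ne0$. By the last observation, either $\lambda$ is imaginary or $\alpha=\alpha_0$. Let $P$ be minimal with $\alpha_P\ne0$, and use the formal solution \eqref{mixed}. By \eqref{rule}, the first relation in \eqref{kil} forces $P=0$. If $\alpha=\alpha_0$, the second relation fails for $x=x_\ev$. If $\lambda$ is imaginary, it fails for $x=x_\od$, since its left-hand side is non-negative while $\nu_0=-N_0$. So there are no non-zero exponents.

Next let $\alpha+X_\pi$ be a Killing form, with $X$ taking values in $\K^k(\mn,g)$. The constant norm property gives $x\ip X_x=0$ for $x\in\mw$. We may assume that $X$ is non-zero and either even or odd. Let $P$ be its lowest $\mw$-degree. Apply Remark~\ref{rem:pol} with $(\eta,x)=(X_{e_i},e_i)$ and sum over $i$. Then $\nu_p=\sum_i|(X_{e_i})_p|^2$ and $D_p=(p+1)\nu_p$. The first relation in \eqref{kil} gives $P(k-P)=0$. The second excludes $P=0$, since in that case $\nu_1=0$ by parity. So $X_x\in\Lambda^k\mw$. It is closed and Killing, hence parallel, and thus lies in $\Lambda^k\ma$. By Lemma~\ref{lm:flat}, $X_\pi\in\mathcal F^k$. We conclude as in the proof of Theorem~\ref{teo:main}.
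\end{proof}

The non-zero elements of $\mathcal F^k\oplus\mathcal E^k$ are unbounded, which has the following consequence.

\begin{cor}
Let $\Gamma\subset N$ be a lattice. Every Killing form of degree $k\ge2$ on $\Gamma\backslash N$ is induced by a left-invariant form. The same holds for conformal Killing $k$-forms under the hypotheses of Theorem~\ref{teo:main}.
\end{cor}

Finally, we list the groups which carry strict forms of degree $2$ or $3$.

\begin{teo}\label{teo:strict}
Let $\mathcal U$ be a connected open subset of a simply connected $2$-step nilpotent Riemannian Lie group of dimension $n$.
\begin{enumerate}
\item[(a)] Let $n\ge4$. Then $\CK^2(\mathcal U)\ne\K^2(\mathcal U)$ if and only if $\mn$ is a Heisenberg algebra or $(\mn,g)$ is of Vaisman type. The dimension of $\CK^2(\mathcal U)$ is then $1$ or $2$ respectively.
\item[(b)] Let $n\ge5$. Then $\CK^3(\mathcal U)\ne\K^3(\mathcal U)$ if and only if $\mn=\R\oplus\mh_{2q+1}$ with any metric, or $\mn=\mn_{3,2}$ with a standard metric, or $(\mn,g)$ is reciprocal. In these three cases all conformal Killing $3$-forms are left-invariant, $\dim\CK^3(\mathcal U)=2$ and $\dim\K^3(\mathcal U)=1$.
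\end{enumerate}
\end{teo}

\begin{proof}
The forms in $\mathcal F^k$ are Killing and the forms \eqref{exc} are strict. By Theorem~\ref{teo:main}, it remains to inspect $\CK^k(\mn,g)$.

If $m=1$ and $\dim\mv=2q$, Proposition~\ref{pro:m1} shows that the only strict generators are the forms $*(z\wedge\omega^j)$ with $j<q$. They have degree $\dim\ma+2(q-j)$. So they occur for $k=2$ when $\ma=0$, and for $k=3$ when $\dim\ma=1$. If $m\ge2$, we use Proposition~\ref{pro:known}, together with Theorem~\ref{teo:center2} when $k=3$, $\dim\mz=2$ and $n\ge6$. The only case left is $k=3$, $n=5$ and $\dim\mz=m=2$. There $\CK^3(\mn,g)=*\,\CK^2(\mn,g)=0$ by Proposition~\ref{pro:known}.
\end{proof}

\begin{remark}
The restriction $2\le k\le n-2$ in Theorem~\ref{teo:main} is necessary. A non-central right-invariant vector field is Killing and not left-invariant, and its Hodge dual is a conformal Killing $(n-1)$-form.
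\end{remark}

\end{document}
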